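\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\title[First passage percolation without a time constant]{First passage percolation on Cayley graphs need not have a time constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\lc}{\underline{c}}
\newcommand{\uc}{\overline{c}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{abstract}
We study the time $T_n$ which first passage percolation on a Cayley graph needs to reach distance $n$ from the origin. For exponential weights we show that $T_n/n$ converges whenever the group has subexponential growth. We then show that this law of large numbers is false in general. There is a finitely presented group, and also a solvable group, with a Cayley graph on which $T_n/n$ almost surely has no limit.
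\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the law of large numbers for first passage percolation on Cayley graphs. In this model, introduced in \cite{HW} and surveyed in \cite{ADH}, the edges carry independent, identically distributed passage times. A general group has no preferred direction, and the natural measure of the speed of the process is the time $T_n$ needed to reach the sphere of radius $n$. On $\Z^d$ the convergence of $T_n/n$ follows from the shape theorem, \cite{Ri}, \cite{CD}, which was extended to nilpotent groups in \cite{BT}. On regular trees it is the first birth problem, solved in \cite{Ham}, \cite{K} and \cite{Bi1}. Less is known about other graphs of exponential growth. Benjamini and Zeitouni \cite{BZ} proved that $T_n-\EE T_n$ is tight for a class of such graphs, and Basu and Mj \cite{BM} proved that on a hyperbolic group there is a velocity in almost every direction.

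On every group, subadditivity gives a time constant along the powers of a fixed element. It does not give one for $T_n$, because a fast route to distance $m$ followed by a fast route to distance $n$ from its endpoint need not reach distance $m+n$. The same difficulty arises for large deviations of random walks, where it has been overcome in groups with some hyperbolicity, \cite{BMSS}, \cite{C}. As far as we know, it has remained undecided whether $T_n/n$ converges on every Cayley graph.

We give two results. Theorem \ref{thm:1} bounds the oscillation of $T_n/n$, for exponential weights, in terms of the growth rate of the group. In particular the limit exists for all groups of subexponential growth. The proof is short and builds on an observation of Aldous \cite{A}.

Our main result, Theorem \ref{thm:2}, answers the general question negatively. The limit can fail to exist on a finitely presented group, and on a solvable group, so that amenability cannot replace subexponential growth. No unusual distribution is needed: the weights may be exponential or uniform.

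In our examples there are nearly optimal routes which first move in one direction, while the number of available routes grows exponentially, and then use this surplus to cross a long run of rare edges in another direction. Such two-stage strategies are familiar from reducible branching random walks, \cite{Bi2}. The distance covered depends on how well the graph metric can cut the corner. We make this depend on the scale by amalgamating a nilpotent group with a group whose centre is strongly distorted at some scales and only mildly at others. Central amalgams were used to produce distortion by Bridson \cite{Br}, and our second factor is obtained from constructions of Hall \cite{Hal} and Ol'shanskii \cite{O}. Groups which alternate between two geometries along sparse sequences of scales appear, for other purposes, in \cite{TV} and \cite{KP}.

Our graphs have very large degree, and we have not tried to make the oscillation large. We do not know whether there are polycyclic or metabelian examples.

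\section{Notation and results}

Let $\Gamma$ be an infinite group with identity $o$ and let $S\subseteq\Gamma\setminus\{o\}$ be a finite symmetric generating set. The Cayley graph has the edges $\{g,gs\}$, where $g\in\Gamma$ and $s\in S$. We write $|g|$ for the word length, with a subscript when the group or the generating set has to be specified. Let $B_n=\{g:|g|\leq n\}$ and let
\[
h=\lim_{n\to\infty}\frac1n\log\#B_n
\]
be the {\bf growth rate}. The group has subexponential growth if $h=0$.

Give the edges independent weights, distributed as a random variable $w$ with values in $(0,\infty)$. The {\bf passage time} of a path is the sum of the weights of its edges, and $T_n$ is the least passage time of a path from $o$ to $\{g:|g|=n\}$. The sequence $T_n$ is nondecreasing. We put
\[
\lc=\liminf_{n\to\infty}\frac{T_n}{n},\qquad \uc=\limsup_{n\to\infty}\frac{T_n}{n}.
\]
Changing finitely many weights changes $T_n$ by a bounded amount, so by Kolmogorov's zero-one law $\lc$ and $\uc$ are almost surely constant. If they agree, their common value is the {\bf time constant}. Equivalently, the radius of the set reached by time $t$, divided by $t$, has a limit.

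We will use three known results. The first concerns branching processes.

\begin{lem}\label{lem:gw}
If a Galton-Watson process has bounded offspring distribution with mean $\mu>1$, then with positive probability the size of generation $\ell$, divided by $\mu^\ell$, has a positive limit.
\end{lem}
\begin{proof}
See \cite[Section I.6]{AN}.
\end{proof}

The other two come from group theory.

\begin{lem}\label{lem:res}
For every finite subset of a free group there is a homomorphism onto a finite $2$-group which is injective on that subset.
\end{lem}
\begin{proof}
Free groups are residually finite $2$-groups, see \cite[6.1.9]{Ro}.
\end{proof}

\begin{lem}[Ol'shanskii]\label{lem:ol}
Let $\ell:\Z\to\{0,1,2,\ldots\}$ be computable, even and subadditive, and vanish exactly at $0$. Suppose that $\#\{m:\ell(m)\leq r\}$ grows at most exponentially in $r$. Then there are a finitely presented group $H$, an element $a\in H$ and $C\geq1$ such that $C^{-1}\ell(m)\leq|a^m|_H\leq C\ell(m)$ for all $m\in\Z$.
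\end{lem}
\begin{proof}
See \cite{O}, or \cite[Theorem 9]{OS}.
\end{proof}

We can now state the two theorems.

\begin{thm}\label{thm:1}
Let $w$ be exponential with mean $1$. On every infinite Cayley graph we have $0<\lc\leq\uc\leq1$ and
\[
\uc\log(\uc/\lc)-(\uc-\lc)\leq h.
\]
In particular the time constant exists if the group has subexponential growth.
\end{thm}

For the second theorem we only assume that
\begin{equation}\label{weights}
\lim_{t\downarrow0}\frac{\PP(w\leq t)}{t}=1.
\end{equation}
After a change of time unit this covers every law with a density which is continuous and positive at $0$.

\begin{thm}\label{thm:2}
Let $w$ satisfy \eqref{weights}.
\begin{enumerate}
\item There is a Cayley graph of a finitely presented group for which $\lc<\uc$.
\item There is a Cayley graph of a finitely generated solvable group for which $\lc<\uc$.
\end{enumerate}
\end{thm}

\section{Proof of Theorem \ref{thm:1}}
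We show that $T_n$ is concentrated near its mean, and that its Laplace transform is submultiplicative up to a volume factor. The recursion in the following lemma is the one used in \cite{A} to bound the variance.

\begin{lem}\label{lem:conc}
If $w$ is exponential with mean $1$, then for all $\beta>-1$
\[
\EE e^{-\beta T_n}\leq(1+\beta)^{-\EE T_n}.
\]
\end{lem}
\begin{proof}
For nonempty $A\subseteq B_n$ let $\tau(A)$ be the least passage time from $A$ to the sphere of radius $n$. Put $m(A)=\EE\tau(A)$ and $u(A)=\EE e^{-\beta\tau(A)}$. We prove that $u(A)\leq(1+\beta)^{-m(A)}$ by downward induction on $\#A$. If $A$ meets the sphere, both sides equal $1$.

Otherwise let $v$ range over the neighbours of $A$ outside $A$. Let $q_v$ be the number of edges from $A$ to $v$, let $q=\sum_vq_v$ and let $\Delta_v=m(A)-m(A\cup\{v\})$. The difference $\tau(A)-\tau(A\cup\{v\})$ lies between $0$ and the weight of any edge from $A$ to $v$, so $0\leq\Delta_v\leq1$. Conditioning on the lightest edge leaving $A$ and using lack of memory, we get
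\[
\sum_vq_v\Delta_v=1,\qquad u(A)=\frac1{q+\beta}\sum_vq_vu(A\cup\{v\}).
\]
Since $(1+\beta)^{\Delta_v}\leq1+\beta\Delta_v$, the inductive hypothesis gives
\[
u(A)\leq\frac{(1+\beta)^{-m(A)}}{q+\beta}\sum_vq_v(1+\beta\Delta_v)=(1+\beta)^{-m(A)}.\qedhere
\]
\end{proof}

Counting self-avoiding paths with $n$ edges, we have $\PP(T_n\leq cn)\leq(\#S)^n(cn)^n/n!$. This is summable for small $c>0$, so $\lc>0$. Next, $\EE T_n\leq n$, so for $\epsilon>0$ and $-1<\beta<0$ Lemma \ref{lem:conc} gives
\[
\PP(T_n\geq\EE T_n+\epsilon n)\leq\exp\big(n(\beta\epsilon+\beta-\log(1+\beta))\big).
\]
This is summable when $\beta$ is close to $0$, and hence
\begin{equation}\label{mean}
\uc\leq\limsup_{n\to\infty}\frac{\EE T_n}n\leq1.
\end{equation}

Now let $\beta>0$. For $|v|=m$ let $\tau_v$ be the least passage time from $v$ to the sphere of radius $m+n$, using only edges with an endpoint outside $B_m$. Cutting a path at its first and last visits to the sphere of radius $m$ shows that $T_{m+n}\geq T_m+\min_v\tau_v$. The variable $T_m$ depends only on edges with an endpoint in $B_{m-1}$, so it is independent of the $\tau_v$. Each $\tau_v$ is at least the time needed to reach distance $n$ from $v$. Therefore
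\[
\EE e^{-\beta T_{m+n}}\leq\#B_m\,\EE e^{-\beta T_m}\,\EE e^{-\beta T_n},
\]
and by Lemma \ref{lem:conc} we have $\EE e^{-\beta T_{km}}\leq(\#B_m(1+\beta)^{-\EE T_m})^k$. Markov's inequality, the Borel-Cantelli lemma and the monotonicity of $T_n$ give
\[
\beta m\lc\geq\EE T_m\log(1+\beta)-\log\#B_m.
\]
Dividing by $m$ and using \eqref{mean}, we obtain $\beta\lc\geq\uc\log(1+\beta)-h$. If $\lc<\uc$, the choice $\beta=\uc/\lc-1$ gives the inequality in the theorem, and its left hand side is then positive. If $\lc=\uc$ there is nothing to prove.

\section{Proof of Theorem \ref{thm:2}}
The argument has five steps. We first construct groups with a central element whose distortion oscillates. This is the only step in which the two parts of the theorem differ. We then amalgamate with a nilpotent group and estimate the word length at the two kinds of scales. In the third step we pass to a finite extension, which lets us prescribe how many edges point in each direction. The last two steps bound $\uc$ from below and $\lc$ from above.

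\subsection{Central elements with oscillating distortion}

\begin{defn}
Let $E$ be a group with a finite symmetric generating set $S_E$. A central element $\zeta\in S_E$ of infinite order is {\bf oscillating} if there are infinite sets $\mathcal N_1,\mathcal N_2$ of positive integers such that
\begin{align}
\max\{|\zeta^m|_E:|m|\leq n^3\}&=o(n)&&\text{as }n\to\infty\text{ in }\mathcal N_1,\label{cheap}\\
\max\{|m|:|\zeta^m|_E\leq n\}&=o(n^3)&&\text{as }n\to\infty\text{ in }\mathcal N_2.\label{dear}
\end{align}
\end{defn}

We will use the following fact twice: every integer $m$ can be written as
\begin{equation}\label{sqrt}
m=ij+j'\quad\text{with integers }|i|,|j|,|j'|\leq\sqrt{|m|}+1.
\end{equation}

\begin{lem}\label{lem:osc}
There is a solvable group with an oscillating element, and there is a finitely presented group with an oscillating element.
\end{lem}
\begin{proof}
Let $p_0=1$, $p_1=2$ and $p_{k+1}=p_k^{10}$ for $k\geq1$. For $r\geq1$ let $p(r)$ be the largest $p_k$ not exceeding $r$. It is enough to arrange that, for some $C\geq1$,
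\begin{gather}
|\zeta^{ijp_k^3}|_E\leq C(p_k+|i|+|j|)\quad\text{for all }i,j\in\Z\text{ and }k\geq0,\label{osc1}\\
|m|\leq Cn^2p(Cn)^3\quad\text{whenever }n\geq1\text{ and }|\zeta^m|_E\leq n.\label{osc2}
\end{gather}
Indeed, \eqref{sqrt} and \eqref{osc1} give $|\zeta^{mp_k^3}|_E=O(p_k+\sqrt{|m|})$ for all $k\geq0$. If $|m|\leq p_k^6$ then $m=m'p_k^3+m''$ with $|m'|,|m''|\leq p_k^3$, so $|\zeta^m|_E=O(p_k^{3/2})$. This proves \eqref{cheap} for $n=p_k^2$. For $n=\lfloor(p_{k+1}-1)/C\rfloor$ we have $p(Cn)=O(n^{1/10})$, so \eqref{osc2} proves \eqref{dear}.

\emph{The solvable group.} We use a central quotient of a group of Hall \cite{Hal}. Put $\kappa(p_k)=p_k^3$ for $k\geq0$, and $\kappa(j)=0$ for all other $j\geq1$. Consider the pairs $(a,m)$, where $a:\Z\to\Z$ is finitely supported and $m\in\Z$, with the product
\[
(a,m)(a',m')=\Big(a+a',\ m+m'+\sum_{i>j}\kappa(i-j)a_ia'_j\Big).
\]
They form a nilpotent group on which the shift acts as an automorphism $\sigma$. Let $E$ be the semidirect product with $\langle\sigma\rangle$. It is solvable, and it is generated by $\sigma$, $b_0$ and the central element $\zeta=(0,1)$, where $b_j=(\delta_j,0)=\sigma^jb_0\sigma^{-j}$.

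The commutator of $b_{p_k}^i$ and $b_0^j$ is $\zeta^{ijp_k^3}$, which gives \eqref{osc1}. A word of length at most $n$ representing $\zeta^m$ can be rewritten as a product of at most $n$ factors $\zeta^{\pm1}$ and $b_j^{\pm1}$, in which any two indices $j$ differ by at most $n$. Hence $|m|\leq n+n^2p(n)^3$, which gives \eqref{osc2}.

\emph{The finitely presented group.} The function
\[
f(u)=\min\Big\{u,\ \min_{k\geq1}(p_k+up_k^{-3})\Big\},\qquad u\geq0,
\]
is concave and increasing, with $f(0)=0$. Thus $\ell(m)=\lceil f(|m|)\rceil$ is subadditive, and it is clearly computable. We have $\ell(jp_k^3)\leq p_k+|j|$, and for $r\geq1$ the inequality $\ell(m)\leq r$ implies $|m|\leq rp(r)^3\leq r^4$. Take $H$ and $a$ from Lemma \ref{lem:ol} and let
\[
E=\big\langle H\times\langle\zeta\rangle,\ \sigma\ \big|\ \sigma a\sigma^{-1}=a\zeta,\ \sigma\zeta\sigma^{-1}=\zeta\big\rangle.
\]
This is an HNN extension of $H\times\Z$ along an automorphism of $\langle a,\zeta\rangle\cong\Z^2$. It is finitely presented, and $\zeta$ is central and of infinite order. We generate it by $\sigma$, $\zeta$ and the generators of $H$. The identity $\sigma^ia^M\sigma^{-i}a^{-M}=\zeta^{iM}$, with $M=jp_k^3$, gives \eqref{osc1}.

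Consider a word of length at most $n$ representing a power of $\zeta$. If it involves $\sigma$, then by Britton's lemma \cite[Section IV.2]{LS} it has a subword $\sigma^{\pm1}W\sigma^{\mp1}$, where $W$ does not involve $\sigma$ and represents some $a^M\zeta^j$. Here $|a^M|_H\leq n$, so $|M|\leq Cn\,p(Cn)^3$, with $C$ from Lemma \ref{lem:ol}. Deleting these two letters $\sigma^{\pm1}$ multiplies the value of the word by $\zeta^{\mp M}$. After at most $n/2$ deletions we are left with a word in $H\times\langle\zeta\rangle$, which represents some $\zeta^{m'}$ with $|m'|\leq n$. This gives \eqref{osc2}, with a larger constant.
\end{proof}

\subsection{Two estimates for the word length}
Fix either of the groups $E$ from Lemma \ref{lem:osc}. Let $N$ be the nilpotent group $\Z^4$ with the product
\begin{multline*}
(k,m_0,m_1,m_2)(k',m_0',m_1',m_2')\\
=(k+k',\ m_0+m_0',\ m_1+m_1'+km_0',\ m_2+m_2'+2km_1'+k^2m_0').
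\end{multline*}
It is generated by $x=(1,0,0,0)$, $y=(0,1,0,0)$ and the central element $z=(0,0,0,1)$.

We read a word in $x^{\pm1}$ and $y^{\pm1}$ as instructions to a walker who starts at $0\in\Z$. The letter $x^{\pm1}$ moves the walker by $\pm1$, and $y^{\pm1}$ deposits mass $\pm1$ at the current position. The word then represents $(k,m_0,m_1,m_2)$, where $k$ is the final position and $m_j$ is the $j$-th moment of the deposited mass.

Let
\[
G=(N\times E)/\langle(z,\zeta^{-1})\rangle.
\]
The groups $N$ and $E$ embed in $G$, commute, and intersect in $\langle z\rangle=\langle\zeta\rangle$. Given positive integers $K$ and $L$, we generate $G$ by the set $U$ consisting of $S_E$ and the elements
\[
(x^iy^j)^{\pm1}\quad(|i|\leq L,\ |j|\leq1),\qquad\qquad y^j\quad(|j|\leq K).
\]
We call these {\bf moving} and {\bf standing} letters respectively. A moving letter can deposit a little mass at no extra cost. How useful this is depends on whether $m_2$ has to be matched as well as $m_0$ and $m_1$. In this subsection the error terms may depend on $K$ and $L$.

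\begin{lem}\label{lem:long}
Let $k,Y\geq0$ be integers and put $X=k/L$. Suppose that $n/4\leq X\leq n/2$ and $Y\leq X/20$. Then, uniformly as $n\to\infty$ in $\mathcal N_2$,
\[
|x^ky^{KY}|_U\geq\Big(1-\frac1{3K}\Big)X+Y-o(n).
\]
\end{lem}
\begin{proof}
Take a shortest word for $x^ky^{KY}$. Its length is at most $X+Y+1\leq n$. Suppose that it has $r_1$ moving letters and $r_2$ standing letters, the rest being from $S_E$. The product of the letters from $S_E$ lies in $N\cap E$, so by \eqref{dear} it equals $z^m$ with $m=o(n^3)$. The other letters therefore have final position $k$ and second moment $KYk^2+o(n^3)$. In particular $r_1=\rho X$ with $1\leq\rho\leq4$.

The $s$-th moving letter deposits mass of modulus at most $1$ within distance $Ls$ of $0$. Each standing letter deposits mass of modulus at most $K$ within distance $Lr_1$ of $0$. Dividing the second moment by $k^2$, we get
\[
KY-o(n)\leq\sum_{s=1}^{r_1}\frac{s^2}{X^2}+Kr_2\rho^2=\frac{\rho^3X}3+Kr_2\rho^2+O(1).
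\]
Hence
\[
r_1+r_2\geq\rho\Big(1-\frac1{3K}\Big)X+\frac Y{\rho^2}-o(n).
\]
As $Y\leq X/20$, the sum of the two main terms is increasing in $\rho\geq1$.
\end{proof}

For a sequence of positions $0=i_0,i_1,\ldots,i_r$ we define its {\bf span} to be
\[
\max_{0\leq s\leq s'\leq r}\big(|i_s|+|i_{s'}-i_s|+|i_r-i_{s'}|\big).
\]

\begin{lem}\label{lem:short}
Fix $C_0>0$ and let $0\leq X,Y\leq C_0n$. Let $g\in N$ be represented by a word in $x^{\pm1},y^{\pm1}$ which has at most $KY$ letters $y^{\pm1}$ and whose positions have span at most $LX$. Then, uniformly as $n\to\infty$ in $\mathcal N_1$,
\begin{equation}\label{short1}
|g|_U\leq X+Y+o(n).
\end{equation}
If moreover $Y\leq X/20$, then
\begin{equation}\label{short2}
|g|_U\leq\max\Big\{X,\ \Big(1-\frac2{5K}\Big)X+Y\Big\}+o(n).
\end{equation}
\end{lem}
\begin{proof}
Write $g=(k,m_0,m_1,m_2)$. It suffices to find a word $W$ in moving and standing letters, of the required length, with final position $k$, total mass $m_0+O(1)$ and first moment $m_1+O(n)$. For then $W^{-1}g=(0,O(1),O(n),O(n^3))$. Since $x^iy^jx^{-i}y^{-j}=(0,0,ij,i^2j)$, it follows from \eqref{sqrt} that $W^{-1}g$ is the product of a word of length $O(\sqrt n)$ and an element $z^m$ with $m=O(n^3)$. By \eqref{cheap} and the triangle inequality, the latter has length $o(n)$. In particular we may prescribe real masses at two of the positions visited by $W$ and round them to integers.

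For \eqref{short1}, split each deposit of the original word between the leftmost and rightmost positions visited, preserving its mass and first moment. The two resulting masses have moduli summing to at most $KY$. We can visit both positions and finish at $k$ with $X+O(1)$ moving letters, and deposit the masses with $Y+O(1)$ standing letters.

For \eqref{short2} we may assume that $X>0$ and, by symmetry, that $k\geq0$. Put $\lambda=k/(LX)\in[0,1]$.

\textbf{Case I}: $\lambda\leq1/4$. Let $k'=\lceil LX/4\rceil$. Deposit $m_0-m_1/k'$ at $0$, move to $k'$, deposit $m_1/k'$ and return to $k$. Since $|m_0|\leq KY$ and $|m_1|\leq KYLX$, the length is at most $X/2+9Y+O(1)\leq X+O(1)$.

\textbf{Case II}: $\lambda>1/4$. The masses $A_0=m_0-m_1/k$ at $0$ and $A_1=m_1/k$ at $k$ have the correct moments. Every position $i$ of the original word satisfies $|i|+|k-i|\leq LX$, so
\[
A:=|A_0|+|A_1|\leq KY/\lambda.
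\]
We will replace part of these masses by deposits made while moving. Let $\omega=-1$ on $[0,1-1/\sqrt2)$ and $\omega=1$ on $[1-1/\sqrt2,1]$. Then
\[
\int_0^1\omega(u)\,du=\int_0^1u\,\omega(u)\,du=\gamma:=\sqrt2-1>\frac25.
\]
Put $A'=\max\{A,\gamma\lambda X\}$ and $\xi=\gamma\lambda X/A'\in(0,1]$, and define
\[
\psi(u)=\frac{A_1\omega(u)+A_0\omega(1-u)}{A'},\qquad\Psi_s=\lambda X\int_0^{s/(\lambda X)}\psi(u)\,du.
\]
As $|\psi|\leq1$, the integers $j_s=\lfloor\Psi_s\rfloor-\lfloor\Psi_{s-1}\rfloor$, $1\leq s\leq\lfloor\lambda X\rfloor$, lie in $\{-1,0,1\}$. The product of the moving letters $x^Ly^{j_s}$ has total mass
\[
\lambda X\int_0^1\psi(u)\,du+O(1)=\xi(A_0+A_1)+O(1).
\]
By summation by parts, its first moment is
\[
L(\lambda X)^2\int_0^1u\,\psi(u)\,du+O(n)=\xi A_1k+O(n).
\]
One more moving letter brings us to $k$. It remains to deposit $(1-\xi)A_0$ at $0$ and $(1-\xi)A_1$ at $k$ with standing letters. Since $(1-\xi)A=\max\{0,A-\gamma\lambda X\}$, the total length is at most
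\[
\max\Big\{\lambda X,\ \Big(1-\frac\gamma K\Big)\lambda X+\frac Y\lambda\Big\}+O(1).
\]
The second entry is convex in $\lambda\in[1/4,1]$. It is at most $X$ when $\lambda=1/4$, and it equals $(1-\gamma/K)X+Y$ when $\lambda=1$. This proves \eqref{short2}.
\end{proof}

\subsection{The Cayley graph}
We choose constants in the order $b$, $\theta_0$, $K$, $\epsilon$, $L$, $t$, $Q$. Put
\[
\phi(\theta)=2\cosh\theta,\qquad\eta(\theta)=\phi(\theta)-\theta\phi'(\theta).
\]
The function $\eta$ decreases strictly on $[0,\infty)$ from $\eta(0)=2$. Its zero $\theta_*$ is the unique minimiser of $\phi(\theta)/\theta$ on $(0,\infty)$. Fix $b\in(0,\theta_*)$ so close to $\theta_*$ that $20\eta(b)<b\phi'(b)$. This inequality says that $21\phi(\theta)/(20\theta+b)$ has positive derivative at $\theta=b$, where its value is $\phi(b)/b$. So we can fix $\theta_0\in(0,b)$ with
\[
v_0:=\max\Big\{\frac{\phi(\theta_*)}{\theta_*},\ \frac{21\phi(\theta_0)}{20\theta_0+b}\Big\}<\frac{\phi(b)}b.
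\]
Define
\[
\theta_1=b\Big(1-\frac2{5K}\Big),\quad\theta_2=b\Big(1-\frac1{3K}\Big),\quad v_1=\frac{\phi(\theta_1)}b,\quad v_2=\frac{\phi(\theta_2)}b,
\]
and write $\eta_2=\eta(\theta_2)\in(0,2)$. We fix $K$ so large that
\begin{equation}\label{gap}
v_0<v_1<v_2\quad\text{and}\quad20\eta_2<b\phi'(\theta_2).
\end{equation}

Let $\epsilon\in(0,1)$ satisfy
\begin{equation}\label{eps}
2\theta_*\epsilon\leq1,\qquad3\epsilon<\eta_2,\qquad20\eta_2\leq b(\phi'(\theta_2)-\epsilon).
\end{equation}
From now on the constants implied in $O(\epsilon)$ depend only on $b$, $\theta_0$ and $K$. Choose $L$ so large that
\begin{equation}\label{L}
e^{-b\epsilon L/2}\leq\epsilon/2\quad\text{and}\quad2/(bL)\leq\epsilon.
\end{equation}
For $t>1$ put $r_\pm=\lfloor te^{\pm\theta_2}\rfloor$, $r=r_++r_-$ and $d=r_+-r_-$. By Stirling's formula, $(t-1)^r/(r_+!\,r_-!)=\exp(\eta_2t+O(\log t))$ as $t\to\infty$. So we can fix $t$ with
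\begin{equation}\label{t}
\epsilon e^{-L/\epsilon}\frac{(t-1)^r}{r_+!\,r_-!}>e^{(\eta_2-\epsilon)t}\quad\text{and}\quad d\geq(\phi'(\theta_2)-\epsilon)t.
\end{equation}
Finally let $Q$ be a large integer, and put
\[
Q'=\lceil\epsilon e^{-bL}Q\rceil,\qquad D=\lceil\epsilon e^{-L/\epsilon}Q\rceil.
\]

Let $F$ be the Baumslag-Solitar group generated by the maps $u\mapsto2u$ and $u\mapsto2u+1$ of the real line. It is finitely presented and solvable, and these two maps generate a free semigroup. Taking distinct positive words of equal length, we get $f_1,\ldots,f_D\in F$ which freely generate a free monoid. Form a list $(s_i)_{i\in I}$ of elements of $G\times F$ consisting of
\begin{itemize}
\item $Q$ copies of $x$,
\item $Q'$ copies of $y^K$,
\item one further entry for each of $f_1,\ldots,f_D$, for each element of $U$, and for each of the two generators of $F$.
\end{itemize}
By Lemma \ref{lem:res} there is a finite $2$-group $P$ with elements $(\pi_i)_{i\in I}$ such that distinct reduced words of length at most $r$ in the $\pi_i^{\pm1}$ have distinct values. Let
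\[
S=\{(s_i,\pi_i)^{\pm1}:i\in I\},\qquad\Gamma=\langle S\rangle\leq G\times F\times P.
\]
The group $\Gamma$ projects onto $G\times F$, so it has finite index in $G\times F\times P$. It is therefore finitely presented if $E$ is, and solvable if $E$ is.

The $2\#I$ listed elements of $S$ are distinct. Hence each edge of the Cayley graph has a well-defined label $i\in I$ and a forward direction. According to the three parts of the list we speak of {\bf $x$-edges}, {\bf $y$-edges} and {\bf auxiliary edges}. If $v\in\Gamma$ projects to $(g,f)\in G\times F$, then
\begin{equation}\label{proj}
|g|_U\leq|v|\leq|g|_U+|f|_F+O(1),
\end{equation}
where $|f|_F$ is the length with respect to all the listed elements of $F$. The upper bound holds because the projection has finite kernel.

The {\bf duration} of an edge or a path will mean $Q$ times its passage time. By \eqref{weights}, $Q$ times the law of $Qw$ converges to Lebesgue measure on bounded intervals of $[0,\infty)$, and $\PP(w\leq s)\leq Cs$ for all $s>0$ and some $C$. It follows that for fixed $\lambda,s>0$, fixed $j$, and independent copies $w_i$ of $w$,
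\begin{equation}\label{limits}
Q\,\EE e^{-\lambda Qw}\to\frac1\lambda,\qquad Q^j\,\PP\big(Q(w_1+\cdots+w_j)\leq s\big)\to\frac{s^j}{j!}
\end{equation}
as $Q\to\infty$. The requirements on $Q$ below come from these limits and do not depend on the choice of $P$.

\subsection{The slow scales}
We start with a first moment estimate, valid at all scales. For a path from $o$, let $Y$ be its number of $y$-edges and $M$ its number of auxiliary edges. Let $i_s$ be the number of forward $x$-edges minus the number of backward $x$-edges among its first $s$ edges, and let $LX$ be the span of the sequence $(i_s)$.

\begin{lem}\label{lem:count}
If $Q$ is large enough, then almost surely there is $C<\infty$ such that, for $\theta\in\{\theta_0,\theta_1,\theta_*\}$, every self-avoiding path from $o$ satisfies
\[
\theta X+bY+M/\epsilon\leq(\phi(\theta)+5\epsilon)\tau/L+C,
\]
where $\tau$ is its duration.
\end{lem}
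\begin{proof}
Put $\lambda=\phi(\theta)+5\epsilon$ and consider paths with $j$ edges. The span is the maximum of $\sum_{s=1}^j\sigma_s(i_s-i_{s-1})$ over the sequences $\sigma\in\{-1,1\}^j$ with at most two changes of sign. There are at most $8(j+1)^2$ such sequences. For each of them, the sum of
\[
\exp\Big(\theta\sum_s\sigma_s(i_s-i_{s-1})+bLY+LM/\epsilon\Big)
\]
over all paths from $o$ with $j$ edges equals $R^j$, where
\[
R=Q\phi(\theta)+2Q'e^{bL}+2(D+\#U+2)e^{L/\epsilon}.
\]
As $Q\to\infty$ we have $R/Q\to\phi(\theta)+4\epsilon$. So by \eqref{limits}, $R\,\EE e^{-\lambda Qw}<1$ for large $Q$. Summing over all self-avoiding paths from $o$, we get
\[
\EE\sum\exp\big(L(\theta X+bY+M/\epsilon)-\lambda\tau\big)\leq\sum_{j\geq0}8(j+1)^2\big(R\,\EE e^{-\lambda Qw}\big)^j<\infty.
\]
Hence the summands on the left are almost surely bounded.
\end{proof}

\begin{prop}\label{prop:slow}
If $Q$ is large enough, then
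\[
\frac QL\,\uc\geq\frac1{v_1+O(\epsilon)}.
\]
\end{prop}
\begin{proof}
Let $n\in\mathcal N_1$, and let $v$ be the endpoint of a self-avoiding path from $o$ of duration at most $Ln$. Put $X'=X+M$ and $Y'=Y+M$. By Lemma \ref{lem:count} and \eqref{eps}, we have $M\leq O(\epsilon)n+C$ and
\begin{equation}\label{budget}
\theta X'+bY'\leq(\phi(\theta)+5\epsilon)n+C\quad\text{for }\theta\in\{\theta_0,\theta_1,\theta_*\}.
\end{equation}
In particular $X',Y'=O(n)$.

Project the path to $G\times F$ and move the letters from $S_E$ and $F$ to the end. There are at most $M$ of them. Write the remaining letters as a word in $x^{\pm1},y^{\pm1}$, and call its value $g$. An auxiliary edge contributes at most $L$ letters $x^{\pm1}$ and at most $K$ letters $y^{\pm1}$. So Lemma \ref{lem:short} applies to $g$ with $X'$ and $Y'$, and by \eqref{proj} we have $|v|\leq|g|_U+M+O(1)$.

If $Y'\geq X'/20$ we use \eqref{short1}. Since $\theta_0<b$,
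\[
X'+Y'\leq\frac{21(\theta_0X'+bY')}{20\theta_0+b}.
\]
If $Y'<X'/20$ we use \eqref{short2}, together with
\[
X'\leq\frac{\theta_*X'+bY'}{\theta_*},\qquad\Big(1-\frac2{5K}\Big)X'+Y'=\frac{\theta_1X'+bY'}b.
\]
In both cases \eqref{budget} and \eqref{gap} give $|v|\leq(v_1+O(\epsilon))n+o(n)$, uniformly over the paths considered. Thus for all large $n\in\mathcal N_1$ there is an integer $m=(v_1+O(\epsilon))n$ with $QT_m>Ln$, and $m\to\infty$ with $n$.
\end{proof}

\subsection{The fast scales}
We now construct paths which turn the corner. The building block is the following.

Consider the paths from a vertex $v$ which consist of $r_+$ forward and $r_-$ backward $x$-edges, in any order, with pairwise distinct labels. By the choice of $P$ they are self-avoiding, and two of them meet only along their common initial segment. Let $Z$ be the number of these paths with duration at most $t-1$. Call $j\in\{1,\ldots,D\}$ {\bf good for $v$} if, at one or more of their $Z$ endpoints, the forward edge corresponding to $f_j$ has duration at most $1$.

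\begin{lem}\label{lem:block}
If $Q$ is large enough, the expected number of good indices exceeds $e^{(\eta_2-\epsilon)t}$.
\end{lem}
\begin{proof}
There are $\binom r{r_+}Q(Q-1)\cdots(Q-r+1)$ paths, so by \eqref{limits}
\[
\EE Z\to\frac{(t-1)^r}{r_+!\,r_-!}\quad\text{as }Q\to\infty.
\]
At most $(2Q)^{2r-i}$ pairs of paths have exactly $i$ common edges. For such a pair, the probability that all $2r-i$ edges have duration at most $t$ is $O(Q^{i-2r})$. Hence $\EE Z^2$ stays bounded as $Q\to\infty$.

Let $q=\PP(Qw\leq1)$, so that $Qq\to1$. The expected number of good indices is
\[
D\,\EE\big(1-(1-q)^Z\big)\geq Dq\,\EE Z-Dq^2\,\EE Z^2.
\]
Since $Dq\to\epsilon e^{-L/\epsilon}$ and $Dq^2\to0$, the lemma follows from \eqref{t}.
\end{proof}

\begin{prop}\label{prop:fast}
If $\epsilon$ is small enough and $Q$ is large enough, then
\[
\frac QL\,\lc\leq\frac{1+\epsilon}{v_2-O(\epsilon)}.
\]
\end{prop}
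\begin{proof}
We define a branching process whose individuals are vertices, starting from $o$. An individual $v$ has one child for each index $j$ which is good for $v$. This child is the endpoint of one of the edges witnessing that $j$ is good, chosen by a fixed rule. If $v$ projects to $(g,f)$, then the child projects to $(gx^d,ff_j)$ and is joined to $v$ by a path of duration at most $t$.

Since the $f_j$ generate a free monoid, all individuals have different $F$-coordinates. The children of an individual with $F$-coordinate $f$ are determined by $x$-edges and auxiliary edges whose initial vertex has $F$-coordinate $f$. These sets of edges are disjoint for different individuals, so we have a Galton-Watson process with at most $D$ children per individual. By Lemmas \ref{lem:gw} and \ref{lem:block}, with positive probability generation $\ell$ has at least $e^{(\eta_2-\epsilon)t\ell}$ individuals for all large $\ell$. We condition on all $x$-edges and auxiliary edges, and assume that this event occurs.

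Put $u=t\ell/L$ and $Y=\lfloor(\eta_2-3\epsilon)u/b\rfloor$. From each individual of generation $\ell$ make $Y$ steps, each time along the lightest of the $Q'$ forward $y$-edges. Call the attempt a success if every step has duration at most $1$. No edge is inspected twice in one attempt, because $y$ has infinite order. Different individuals inspect disjoint sets of edges, because their $F$-coordinates differ. As $Q\to\infty$, the probability that one step has duration at most $1$ tends to
\[
1-\exp(-\epsilon e^{-bL})>\frac\epsilon2e^{-bL}\geq e^{-bL(1+\epsilon/2)},
\]
where we used \eqref{L}. So for large $Q$, since $\eta_2<2$, each attempt succeeds with probability at least
\[
e^{-(1+\epsilon/2)(\eta_2-3\epsilon)t\ell}\geq e^{-(\eta_2-2\epsilon)t\ell}.
\]
For large $\ell$, the probability that all attempts from generation $\ell$ fail is at most $\exp(-e^{\epsilon t\ell})$, which is summable.

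Thus with positive probability, for all large $\ell$ there is a vertex with $G$-coordinate $x^{d\ell}y^{KY}$ which is joined to $o$ by a path of duration at most $t\ell+Y$. By \eqref{L} this is at most $(1+\epsilon)Lu$.

Let $X=d\ell/L$. By \eqref{t} we have $X\geq(\phi'(\theta_2)-\epsilon)u$, and then \eqref{eps} gives $Y\leq X/20$. For each large $n\in\mathcal N_2$ choose $\ell$ with $n/4\leq X\leq n/2$. By \eqref{proj} and Lemma \ref{lem:long}, the distance $m$ from $o$ to our vertex satisfies
\[
m\geq\frac{\theta_2}bX+Y-o(u)\geq\Big(\frac{\theta_2\phi'(\theta_2)+\eta_2}b-O(\epsilon)\Big)u-o(u).
\]
The fraction in the bracket equals $v_2$, and $QT_m\leq(1+\epsilon)Lu$. So the claimed bound holds with positive probability. As $\lc$ is almost surely constant, it holds almost surely.
\end{proof}

By \eqref{gap} we have $v_1<v_2$. These two numbers, and the constants in the terms $O(\epsilon)$, were fixed before $\epsilon$. Hence for small $\epsilon$ and large $Q$, Propositions \ref{prop:slow} and \ref{prop:fast} give $\lc<\uc$. The two choices of $E$ in Lemma \ref{lem:osc} yield the two parts of Theorem \ref{thm:2}.

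\end{document}
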